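\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\var}{var}

\keywords{Weak amenability, $n$-weak amenability, Arens product, James space, bounded variation}
\subjclass[2020]{46H20, 46H25, 46J10, 46B10, 46B70}

\begin{document}

\title{Weak amenability is not inherited from the bidual}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
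We construct a commutative unital Banach algebra $A$ which is not weakly amenable, although its bidual $A^{**}$ is weakly amenable. This answers a question going back to Ghahramani, Loy and Willis. The algebra $A$ consists of continuous functions on $[0,1]$, it is Arens regular, and each of its even duals is the closed linear span of its idempotents. We also construct, for every $n\in\N$, a Banach algebra which is $n$-weakly amenable but not $(n+2)$-weakly amenable, so the hierarchy of Dales, Ghahramani and Gr{\o}nb{\ae}k is strict at every level. In both constructions a norm of James type is used to place a prescribed structure in the bidual.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a Banach algebra and $E$ a Banach $A$-bimodule. A \textbf{derivation} is a bounded linear map $D:A\to E$ such that $D(ab)=D(a)\cdot b+a\cdot D(b)$. It is \textbf{inner} if $D(a)=a\cdot\xi-\xi\cdot a$ for some $\xi\in E$. The algebra $A$ is \textbf{weakly amenable} if all derivations from $A$ into $A^*$ are inner. This notion originates in the work of Bade, Curtis and Dales \cite{BCD}. More generally, following Dales, Ghahramani and Gr{\o}nb{\ae}k \cite{DGG}, we call $A$ \textbf{$n$-weakly amenable}, $n\in\N$, if all derivations from $A$ into its $n$-th dual $A^{(n)}$ are inner.

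The bidual $A^{**}$ is a Banach algebra under each of the two Arens products. If $A^{**}$ is amenable, then so is $A$ \cite{GLW,Gourdeau}. The corresponding question for weak amenability goes back to the 1996 paper of Ghahramani, Loy and Willis.

\begin{problem}[\cite{GLW}, see also \cite{DRV,EF}]\label{Problem-Bidual}
Suppose that $A^{**}$ is weakly amenable. Must $A$ be weakly amenable?
\end{problem}

The answer is known to be positive in each of the following cases:
\begin{enumerate}
\item[(i)] $A$ is a left ideal in $A^{**}$ \cite{GLW};
\item[(ii)] $A$ is a dual Banach algebra \cite{GL};
\item[(iii)] $A$ is Arens regular and every derivation $A\to A^*$ is weakly compact \cite{DRV}.
\end{enumerate}
Further sufficient conditions are given in \cite{EF,BV} (concerning \cite{BV}, see Remark \ref{Remark-Extension}). In Theorem \ref{Theorem-MainBidual} we show that the answer is negative, even for unital, commutative, semisimple, Arens regular algebras, and even if all even duals of $A$ are assumed to be weakly amenable. We know of no earlier counterexample.

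A second problem concerns the higher duals as modules. Every $(n+2)$-weakly amenable algebra is $n$-weakly amenable \cite{DGG}, and the question of the converse goes back to the same paper.

\begin{problem}\label{Problem-Hierarchy}
Let $n\in\N$. Is every $n$-weakly amenable Banach algebra $(n+2)$-weakly amenable?
\end{problem}

Zhang \cite{Zhang} gave a counterexample for $n=1$, and we are not aware of one for any $n\geqslant2$. In Theorem \ref{Theorem-MainHierarchy} we give counterexamples for all $n$.

Both answers are derived from the next theorem. Its terminology is explained at the end of this section.

\begin{theorem}\label{Theorem-Construction}
\leavevmode
\begin{enumerate}
\item To every compact line $L$ one can assign a unital Banach algebra $A(L)\subset C(L)$ and a compact line $L^{\#}$ so that:
\begin{enumerate}
\item the continuous functions of bounded variation form a dense subalgebra of $A(L)$;
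\item for $L=[0,1]$, the form $(f,g)\mapsto\int_0^1g\,df$ on this subalgebra is bounded in the norm of $A(L)$;
\item $A(L)^{**}$, with either Arens product, is isomorphic as a Banach algebra to $A(L^{\#})$;
\item $A(L^{\#})$ is spanned by idempotents.
\end{enumerate}
\item For every $k\in\N$ there is an $\ell_2$-algebra $Y_k$, spanned by idempotents, such that for $m\geqslant0$ the $\ell_2$-module $Y_k^{(m)}$ is essential if and only if $m<2k$.
\end{enumerate}
\end{theorem}

The approach comes from the paper of Pelczar-Barwacz, Silber and Wawrzycki \cite{PSW}. They realize a given space $X$ inside a bidual $Y^{**}$ as the span of weak* limits of sequences of James type, and they design the norm of $Y$ so that no unintended Baire functionals occur. The Dixmier projection then separates $Y$ from the part coming from $X$, and iteration gives spaces of every finite Baire order. We do the same with algebraic structure. In (1) the weak* limits are idempotents, which the algebra $A([0,1])$ itself lacks. In (2) they form a copy of the module $Y_{k-1}$, and each iteration postpones the failure of essentiality by two duals.

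The spaces of \cite{PSW} contain $\ell_1$, and only the Baire part of their biduals is under control. We need the whole bidual, so we use square sums instead, and the underlying Banach spaces are then classical. In (1) we apply the interpolation scheme of Davis, Figiel, Johnson and Pe{\l}czy\'nski \cite{DFJP} to functions of bounded variation. Interpolation spaces of this kind were studied by Bergh and Peetre \cite{BP} and by Pisier and Xu \cite{PX}; for interpolation of Banach algebras see \cite{BKR}. Assertion (b) is an endpoint form of Young's inequality \cite{Young}, closely related to the duality of the spaces in \cite{PX}. The same bilinear form gives the derivations on Lipschitz algebras in \cite{BCD}. In (2) we start from the James algebra \cite{AG} and use Bellenot's version \cite{Bellenot} of the James--Lindenstrauss construction \cite{James,Lindenstrauss}. We prove the facts about these spaces that we need.

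Section \ref{Section-Derivations} contains the algebraic observations, including a reduction of Problem \ref{Problem-Hierarchy} to a question about modules. Theorem \ref{Theorem-Construction} is proved in Section \ref{Section-Proof}, and the two problems are answered in Section \ref{Section-Main}.

\subsection*{Basic definitions and notation}

Scalars are complex, $\N=\{1,2,\dots\}$, $B_E$ is the closed unit ball of $E$, and $E^{(0)}=E$. Our reference for Banach algebras is \cite{Dales}. Products and module actions are only required to be bounded. An equivalent renorming makes them contractive and affects none of the properties considered here. An algebra is \textbf{spanned by idempotents} if it is the closed linear span of its idempotents.

The dual of a bimodule $E$ carries the actions
\[
\langle a\cdot\xi,z\rangle=\langle\xi,z\cdot a\rangle,\qquad\langle\xi\cdot a,z\rangle=\langle\xi,a\cdot z\rangle .
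\]
A bimodule is \textbf{symmetric} if the two actions coincide. If $A$ is commutative, then each $A^{(n)}$ is a symmetric $A$-bimodule, so the only inner derivation into it is zero. The \textbf{Dixmier projection} $E^{***}\to E^*$ is restriction to $E$. It is a module map and gives a decomposition of modules
\begin{equation}\label{Eq-Dixmier}
E^{***}\cong E^*\oplus(E^{**}/E)^* .
\end{equation}

An algebra is \textbf{Arens regular} if its two Arens products coincide. The second adjoint of a bounded homomorphism is a homomorphism for each Arens product. For compact $K$, the bounded Borel functions on $K$ embed isometrically into $C(K)^{**}$ by integration against Radon measures, and on them both Arens products are the pointwise product.

A \textbf{compact line} is a nonempty linearly ordered set which is compact in its order topology.

We regard $\ell_2$ as an algebra under the coordinatewise product. It is spanned by the idempotent unit vectors $p_i$, $i\in\N$. All $\ell_2$-modules are symmetric Banach bimodules. Such a module $E$ is \textbf{essential} if $\ell_2\cdot E$ has dense linear span in $E$. By the Hahn--Banach theorem, this holds exactly when no nonzero element of $E^*$ is annihilated by $\ell_2$. An \textbf{$\ell_2$-algebra} is a commutative Banach algebra $Y$ which is an $\ell_2$-module and satisfies $b(yy')=(by)y'$ for $b\in\ell_2$ and $y,y'\in Y$.

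\section{Derivations}\label{Section-Derivations}

\subsection{General facts}

The following lemma is well known.

\begin{lemma}\label{Lemma-Idempotents}
Let $D:A\to E$ be a derivation and let $p\in A$ be an idempotent.
\begin{enumerate}
\item Some inner derivation agrees with $D$ at $p$.
\item If $E$ is symmetric, then $D(p)=0$.
\end{enumerate}
In particular, a commutative Banach algebra spanned by idempotents is $n$-weakly amenable for every $n\in\N$.
\end{lemma}

\begin{proof}
From $D(p)=D(p)\cdot p+p\cdot D(p)$ we get $p\cdot D(p)\cdot p=0$. Hence $\xi=p\cdot D(p)-D(p)\cdot p$ satisfies $p\cdot\xi-\xi\cdot p=D(p)$. This proves (1), and the rest follows.
\end{proof}

We shall also use the Singer--Wermer theorem \cite{SW}: a semisimple commutative Banach algebra has no nonzero bounded derivation into itself.

\subsection{Essential modules}

We now express essentiality of a dual module in terms of derivations. In the odd case we use a module extension, as Zhang did in \cite{Zhang}.

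\begin{proposition}\label{Prop-Reduction}
Let $Y$ be an essential $\ell_2$-algebra spanned by idempotents. There are a commutative Banach algebra $S$ and a unital Banach algebra $T$ with the following properties.
\begin{enumerate}
\item For even $n\in\N$, $S$ is $n$-weakly amenable if and only if $Y^{(n-1)}$ is essential.
\item For odd $n\in\N$, $T$ is $n$-weakly amenable if and only if $Y^{(n-1)}$ is essential.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $R$ be the Hilbert space of power series $r=\sum_{j\geqslant1}a_jz^j$ with $\sum_jj^2|a_j|^2<\infty$. It is a closed subalgebra of the Sobolev algebra $W^{1,2}$ of the circle, and it is semisimple because it is an algebra of functions. The bounded functional $d(r)=a_1$ is nonzero and vanishes on all products. Let $S=\ell_2\oplus Y\oplus R$ with the product
\[
(b,y,r)(b',y',r')=(bb',\ by'+b'y+yy',\ rr').
\]
For even $n$ we have $S^{(n)}=\ell_2\oplus Y^{(n)}\oplus R$. The subalgebra $\ell_2$ acts in the natural way on the first two summands and annihilates the third. The subalgebra $R$ annihilates the first two summands.

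Suppose that $Y^{(n-1)}$ is essential, and let $D:S\to S^{(n)}$ be a derivation. By Lemma \ref{Lemma-Idempotents}, $D$ vanishes on $\ell_2\oplus Y$. For $b\in\ell_2$ and $r\in R$ we obtain $b\cdot D(r)=D(br)=0$. No nonzero element of $\ell_2\oplus Y^{(n)}$ is annihilated by $\ell_2$, so $D(R)\subset R$. The Singer--Wermer theorem gives $D=0$.

If $Y^{(n-1)}$ is not essential, choose $0\neq\xi\in Y^{(n)}$ annihilated by $\ell_2$. Then $(by)\cdot\xi=y\cdot(b\cdot\xi)=0$ for $b\in\ell_2$ and $y\in Y$. Since $Y$ is essential, $\xi$ is annihilated by $Y$, and thus by all of $S$. Therefore $(b,y,r)\mapsto d(r)\xi$ is a nonzero derivation.

(2) Let $G=(\ell_2\oplus\C e)\oplus\C q$ be the direct sum of the unitization of $\ell_2$, with unit $e$, and a copy of $\C$, with unit $q$. The algebra $G$ is commutative, reflexive and spanned by idempotents. We make $Y\oplus\C w$ a $G$-bimodule as follows: for $c=b+\lambda e+\mu q$ put
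\[
c\cdot y=by+\lambda y,\qquad y\cdot c=\mu y,\qquad c\cdot w=\mu w,\qquad w\cdot c=\lambda w .
\]
Let $T=G\oplus Y\oplus\C w$, where the product of any two elements of $Y\oplus\C w$ is zero. The original product of $Y$ is not used here. The unit of $T$ is $e+q$.

Fix an odd $n$. Then $T^{(n-1)}=G\oplus Y^{(n-1)}\oplus\C w$, and $T$ acts on this space by the same formulas. Thus $E=T^{(n)}=G^*\oplus Y^{(n)}\oplus\C w^*$, where
\[
eEe\oplus qEq=G^*,\qquad qEe=Y^{(n)},\qquad eEq=\C w^* .
\]

Suppose that $Y^{(n-1)}$ is essential, and let $D:T\to E$ be a derivation. After subtracting an inner derivation we have $D(e)=0$, by Lemma \ref{Lemma-Idempotents}. Since $D(e+q)=0$, also $D(q)=0$. Consequently
\[
D(G)\subset G^*,\qquad D(Y)\subset\C w^*,\qquad D(w)\in Y^{(n)} .
\]
The $G$-bimodule $G^*$ is symmetric, so $D$ vanishes on $G$. For $b\in\ell_2$ we have $b\cdot w^*=0$, whence $D(by)=b\cdot D(y)=0$ for $y\in Y$. So $D$ vanishes on $Y$. Finally, $D(w)\cdot b=D(wb)=0$ for all $b\in\ell_2$, which forces $D(w)=0$.

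If $Y^{(n-1)}$ is not essential, choose $0\neq\xi\in Y^{(n)}$ vanishing on $\ell_2\cdot Y^{(n-1)}$. For $c=b+\lambda e+\mu q$ we have $c\cdot\xi=\mu\xi$ and $\xi\cdot c=\lambda\xi$. Since $Y$ is essential, $\xi$ vanishes on $Y\oplus\C w$. For $x\in Y\oplus\C w$, this subspace contains $x\cdot T^{(n-1)}$ and $T^{(n-1)}\cdot x$, so $x\cdot\xi=\xi\cdot x=0$. These identities show that the linear map with $D(w)=\xi$ and $D=0$ on the subalgebra $G\oplus Y$ is a derivation. It is not inner, because $w\cdot\eta-\eta\cdot w$ vanishes on $Y^{(n-1)}$ for every $\eta\in E$.
\end{proof}

\section{The proof of Theorem \ref{Theorem-Construction}}\label{Section-Proof}

Part (1) occupies the first three subsections, in which $L$ is a fixed compact line. Part (2) is treated in the last subsection, independently of the others.

\subsection{Functions of bounded variation}

For $g:L\to\C$ put
\[
\var(g)=\sup\Big\{\sum_{i=1}^m|g(t_i)-g(t_{i-1})|:t_0<\dots<t_m\Big\},\qquad\|g\|_{BV}=\|g\|_\infty+\var(g).
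\]
Let $BV(L)$ be the space of all functions, continuous or not, with $\|g\|_{BV}<\infty$. It is an algebra, since
\begin{equation}\label{Eq-Leibniz}
\|gg'\|_{BV}\leqslant\|g\|_\infty\|g'\|_{BV}+\|g'\|_\infty\|g\|_{BV}.
\end{equation}
By the Jordan decomposition, $BV(L)$ is the linear span of the set $\mathcal M$ of all nondecreasing functions $L\to[0,1]$. Such functions are Borel. Hence the uniform closure $\mathcal R(L)$ of $BV(L)$ can be regarded as a closed subalgebra of $C(L)^{**}$. We write
\[
W_L=B_{BV(L)}\cap C(L).
\]
The next lemma is a form of Helly's theorem.

\begin{lemma}\label{Lemma-Helly}
The weak* closure of $W_L$ in $C(L)^{**}$ is $B_{BV(L)}$.
\end{lemma}

\begin{proof}
The set $B_{BV(L)}$ is compact in the topology of pointwise convergence. It suffices to show that its inclusion into $(C(L)^{**},w^*)$ is continuous for this topology, and that $W_L$ is pointwise dense in it.

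Let $\mu$ be a Radon measure on $L$ and $\varepsilon>0$. By regularity, each $t\in L$ lies in an open interval $I_t$ with $|\mu|(I_t\setminus\{t\})<\varepsilon$. Choose finitely many $I_t$ covering $L$. List the corresponding points $t$, the endpoints of these intervals and the endpoints of $L$ as $t_0<\dots<t_m$. Then $|\mu|((t_{i-1},t_i))<\varepsilon$ for each $i$, and therefore
\[
\Big|\int g\,d\mu-g(t_0)\mu(\{t_0\})-\sum_{i=1}^mg(t_i)\mu((t_{i-1},t_i])\Big|\leqslant\varepsilon\var(g),\qquad g\in BV(L).
\]
So on $B_{BV(L)}$ the map $g\mapsto\int g\,d\mu$ is a uniform limit of pointwise continuous maps. This proves continuity.

For density, take $g\in B_{BV(L)}$ and any $t_0<\dots<t_m$. By Urysohn's lemma there are continuous $v_i:L\to[0,1]$ with $v_i(t)=0$ for $t\leqslant t_{i-1}$ and $v_i(t)=1$ for $t\geqslant t_i$. The functions $u_i(t)=\max_{s\leqslant t}v_i(s)$ have the same properties and are nondecreasing. The continuous function
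\[
h=g(t_0)+\sum_{i=1}^m\big(g(t_i)-g(t_{i-1})\big)u_i
\]
agrees with $g$ at each $t_i$. Its values are convex combinations of values of $g$, and $\var(h)\leqslant\var(g)$. Thus $h\in W_L$.
\end{proof}

\begin{lemma}\label{Lemma-Sharp}
There are a compact line $L^{\#}$ and an isometric algebra isomorphism of $C(L^{\#})$ onto $\mathcal R(L)$ which maps $W_{L^{\#}}$ onto $B_{BV(L)}$.
\end{lemma}

\begin{proof}
Order the cube $[0,1]^{\mathcal M}$ coordinatewise. The map $\iota(t)=(u(t))_{u\in\mathcal M}$ is an order embedding of $L$ into the cube. Let $L^{\#}$ be the closure of $\iota(L)$. The order relation of the cube is closed, so $L^{\#}$ is linearly ordered and its open intervals are open. By compactness, the topology of $L^{\#}$ is its order topology.

The map $f\mapsto f\circ\iota$ is an isometric homomorphism on $C(L^{\#})$, and it takes the coordinate functions to the members of $\mathcal M$. By the Stone--Weierstrass theorem its range is $\mathcal R(L)$. The strictly increasing tuples form an open subset of $(L^{\#})^{m+1}$, so each of them is a limit of strictly increasing tuples from $\iota(L)$. Hence $\var(f\circ\iota)=\var(f)$ for all $f\in C(L^{\#})$.
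\end{proof}

From now on we identify $C(L^{\#})$ with $\mathcal R(L)\subset C(L)^{**}$.

\subsection{The algebra $A(L)$ and its properties}

We need a norm lying between $\|\cdot\|_\infty$ and $\|\cdot\|_{BV}$. It has to be strong enough for the Stieltjes integral to be bounded, and weak enough for step functions to approximate monotone functions in the bidual. The norm from \cite{DFJP} meets both requirements.

\begin{definition}
For $n\geqslant0$ let $\|\cdot\|_n$ be the Minkowski functional of $2^nW_L+2^{-n}B_{C(L)}$. We put
\[
A(L)=\Big\{f\in C(L):\|f\|:=\Big(\sum_{n=0}^\infty\|f\|_n^2\Big)^{1/2}<\infty\Big\}.
\]
\end{definition}

Each $\|\cdot\|_n$ is an equivalent norm on $C(L)$, and
\begin{equation}\label{Eq-Basic}
\|f\|_\infty\leqslant2\|f\|_0,\qquad\|f\|_n\leqslant\min\{2^{-n}\|f\|_{BV},\,2^n\|f\|_\infty\}.
\end{equation}
In particular $\|f\|\leqslant2\|f\|_{BV}$, so $A(L)$ contains $BV(L)\cap C(L)$. Write $C_n=(C(L),\|\cdot\|_n)$. The map $f\mapsto(f,f,\dots)$ identifies $A(L)$ with the diagonal of $(\bigoplus_nC_n)_{\ell_2}$. The diagonal is closed, so $A(L)$ is a Banach space.

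\begin{lemma}\label{Lemma-Algebra}
\leavevmode
\begin{enumerate}
\item $A(L)$ is a unital Banach algebra under the pointwise product.
\item Every $f\in A(L)$ is the sum of a series $\sum_{m\geqslant0}f_m$, convergent in $A(L)$, of continuous functions satisfying
\[
\|f_m\|_{BV}\leqslant2^mc_m,\qquad\|f_m\|_\infty\leqslant2^{-m}c_m,\qquad\text{where }\Big(\sum_mc_m^2\Big)^{1/2}\leqslant6\|f\|.
\]
\item A sequence of continuous functions which is bounded in $BV(L)$ and tends to zero uniformly tends to zero in $A(L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Fix $f,f'\in A(L)$, $n\geqslant0$, $a>\|f\|_n$ and $a'>\|f'\|_n$. Write $f=g+h$ with continuous $g,h$ such that $\|g\|_{BV}\leqslant2^na$ and $\|h\|_\infty\leqslant2^{-n}a$. Write $f'=g'+h'$ in the same way. Put $s=\|f\|_\infty+2^{-n}a$ and $s'=\|f'\|_\infty+2^{-n}a'$, so that $\|g\|_\infty\leqslant s$ and $\|g'\|_\infty\leqslant s'$. We have $ff'=gg'+(gh'+hf')$ and, by \eqref{Eq-Leibniz},
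\[
\|gg'\|_{BV}\leqslant2^n(sa'+s'a),\qquad\|gh'+hf'\|_\infty\leqslant2^{-n}(sa'+s'a).
\]
Thus $\|ff'\|_n\leqslant sa'+s'a$. Letting $a\to\|f\|_n$ and $a'\to\|f'\|_n$, and using \eqref{Eq-Basic}, we get
\[
\|ff'\|_n\leqslant2\|f\|_\infty\|f'\|_n+2\|f'\|_\infty\|f\|_n .
\]
It follows that $\|ff'\|\leqslant8\|f\|\|f'\|$.

(2) Assume $f\neq0$ and put $a_n=2\|f\|_n$. Choose continuous $g_n$ with $\|g_n\|_{BV}\leqslant2^na_n$ and $\|f-g_n\|_\infty\leqslant2^{-n}a_n$. The stated inequalities hold for $f_0=g_0$, $c_0=a_0$ and
\[
f_m=g_m-g_{m-1},\qquad c_m=a_m+2a_{m-1},\qquad m\geqslant1 .
\]
The series $\sum_mf_m$ converges to $f$ uniformly, hence in each $C_n$. By \eqref{Eq-Basic}, $\|f_m\|_n\leqslant2^{-|m-n|}c_m$. Since $\sum_{j\in\mathbb Z}2^{-|j|}=3$, the matrix $(2^{-|m-n|})_{m,n}$ has norm at most $3$ on $\ell_2$. Therefore
\[
\Big\|f-\sum_{m\leqslant M}f_m\Big\|\leqslant3\Big(\sum_{m>M}c_m^2\Big)^{1/2}\xrightarrow{M\to\infty}0 .
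\]

(3) This follows from \eqref{Eq-Basic} and dominated convergence for series.
\end{proof}

\begin{lemma}\label{Lemma-Stieltjes}
For continuous functions $f,g$ of bounded variation on $[0,1]$, the Stieltjes integral $\Phi(f,g)=\int_0^1g\,df$ satisfies $|\Phi(f,g)|\leqslant216\,\|f\|\|g\|$, where the norms are those of $A([0,1])$.
\end{lemma}

\begin{proof}
The direct estimate and integration by parts give, respectively,
\begin{equation}\label{Eq-TwoBounds}
|\Phi(f,g)|\leqslant\|f\|_{BV}\|g\|_\infty,\qquad|\Phi(f,g)|\leqslant2\|f\|_\infty\|g\|_{BV}.
\end{equation}
Decompose $f=\sum_mf_m$ and $g=\sum_ng_n$ by Lemma \ref{Lemma-Algebra}(2), with constants $(c_m)_m$ and $(d_n)_n$. Both series converge uniformly. The second inequality in \eqref{Eq-TwoBounds} gives $\Phi(f,g)=\sum_m\Phi(f_m,g)$, and the first gives $\Phi(f_m,g)=\sum_n\Phi(f_m,g_n)$. Using the first inequality for $m\leqslant n$ and the second for $m>n$, we obtain
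\[
|\Phi(f_m,g_n)|\leqslant2\cdot2^{-|m-n|}c_md_n .
\]
Summing over $m$ and $n$ yields $|\Phi(f,g)|\leqslant2\cdot3\cdot6\|f\|\cdot6\|g\|$.
\end{proof}

\subsection{The bidual of $A(L)$}

Lemma \ref{Lemma-Helly} places all functions of bounded variation in $A(L)^{**}$. The square sum in the definition of the norm ensures that they are norm dense there.

\begin{proposition}\label{Prop-Bidual}
Let $j:A(L)\to C(L)$ be the inclusion. Then $j^{**}$ maps $A(L)^{**}$ isometrically onto $A(L^{\#})$, and it takes each Arens product to the pointwise product.
\end{proposition}

\begin{proof}
We regard $A(L)$ as the diagonal of $(\bigoplus_nC_n)_{\ell_2}$. Then $A(L)^{**}$ embeds isometrically into $(\bigoplus_nC_n^{**})_{\ell_2}$. Every coordinate projection restricts to $j$ on $A(L)$, so every coordinate of $F\in A(L)^{**}$ equals $j^{**}F$. Hence
\begin{equation}\label{Eq-BidualNorm}
\|F\|^2=\sum_{n=0}^\infty\|j^{**}F\|_{C_n^{**}}^2 .
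\end{equation}
Goldstine's theorem, Lemma \ref{Lemma-Helly} and weak* compactness give
\begin{equation}\label{Eq-BidualBall}
B_{C_n^{**}}=2^nB_{BV(L)}+2^{-n}B_{C(L)^{**}} .
\end{equation}
By these two formulas, the distance in $C(L)^{**}$ from $j^{**}F$ to $BV(L)$ is at most $2^{-n}\|F\|$ for every $n$. So $j^{**}F\in\mathcal R(L)=C(L^{\#})$.

Intersecting \eqref{Eq-BidualBall} with the subspace $C(L^{\#})$, which contains $BV(L)$, and applying Lemma \ref{Lemma-Sharp}, we get
\[
B_{C_n^{**}}\cap C(L^{\#})=2^nW_{L^{\#}}+2^{-n}B_{C(L^{\#})} .
\]
Thus on $C(L^{\#})$ the norm of $C_n^{**}$ is the $n$-th norm in the definition of $A(L^{\#})$. By \eqref{Eq-BidualNorm}, $j^{**}$ is an isometry into $A(L^{\#})$.

The set $j^{**}(2B_{A(L)^{**}})$ is weak* compact in $C(L)^{**}$ and contains $W_L$. By Lemma \ref{Lemma-Helly} it contains $B_{BV(L)}=W_{L^{\#}}$. The span of this set is dense in $A(L^{\#})$ by Lemma \ref{Lemma-Algebra}(2), applied to $L^{\#}$. So the isometry is onto. The assertion about products holds because $j$ is a homomorphism and $\mathcal R(L)$ consists of bounded Borel functions.
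\end{proof}

\begin{lemma}\label{Lemma-Steps}
The algebra $A(L^{\#})$ is spanned by idempotents.
\end{lemma}

\begin{proof}
As we have just seen, $BV(L)$ is dense in $A(L^{\#})$. So it suffices to approximate a function $u\in\mathcal M$. For $N\in\N$ let
\[
u_N=\frac1N\sum_{i=1}^N\chi_{\{t\in L\,:\,u(t)\geqslant i/N\}} .
\]
The characteristic functions in this sum belong to $\mathcal M$, so they are idempotents of $A(L^{\#})$. We have $\|u-u_N\|_\infty\leqslant1/N$ and $\|u-u_N\|_{BV}\leqslant4$. Lemma \ref{Lemma-Algebra}(3), applied to $L^{\#}$, shows that $u_N\to u$ in $A(L^{\#})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Theorem-Construction}(1)]
Lemma \ref{Lemma-Algebra} shows that $A(L)$ is a unital Banach algebra satisfying (a). Assertions (b), (c) and (d) are Lemma \ref{Lemma-Stieltjes}, Proposition \ref{Prop-Bidual} and Lemma \ref{Lemma-Steps}.
\end{proof}

\subsection{The algebras $Y_k$ and their duals}

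Let $X$ be a commutative Banach algebra, and let $E_1\subset E_2\subset\dots$ be finite-dimensional subalgebras with dense union. For $y=(y_m)_m\in\prod_mE_m$ put
\[
v(y)=\sup_{m_0<\dots<m_r}\Big(\sum_{i=1}^r\|y_{m_i}-y_{m_{i-1}}\|^2\Big)^{1/2},\qquad\|y\|=\sup_m\|y_m\|+v(y).
\]
The sequences of finite norm form a commutative Banach algebra $\widehat J(X)$ under the coordinatewise product. Let $J(X)$ be the closure of the finitely supported sequences. Up to an equivalent norm, this is the $J$-sum of \cite{Bellenot}, where the next lemma can be found. We recall the argument.

\begin{lemma}\label{Lemma-JSum}
The coordinate duals $E_m^*$ span a dense subspace of $J(X)^*$. Taking coordinates identifies $J(X)^{**}$ with $\widehat J(X)$, and $y\mapsto\lim_my_m$ induces an isomorphism of $J(X)^{**}/J(X)$ onto $X$.
\end{lemma}

\begin{proof}
Projections onto intervals of coordinates have norm at most $3$, so $(E_m)_m$ is a finite-dimensional decomposition of $J(X)$. Let $y^1,\dots,y^r$ have successive supports. Each increment of their sum involves at most two of them, so $v(\sum_ly^l)^2\leqslant2\sum_lv(y^l)^2$. Hence $\|\sum_ly^l\|\leqslant3(\sum_l\|y^l\|^2)^{1/2}$. It follows that bounded block sequences are weakly null, that is, the decomposition is shrinking. This gives the first assertion. It also identifies $J(X)^{**}$ with the space of sequences whose initial truncations are bounded, which is $\widehat J(X)$.

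If $v(y)<\infty$, then the square variation of $y$ over $[m,\infty)$ tends to zero as $m\to\infty$. Therefore $y$ converges in $X$, and $y\in J(X)$ exactly when the limit is zero. For $x\in E_m$, the sequence $(0,\dots,0,x,x,\dots)$ with first $x$ in position $m$ has limit $x$ and norm at most $2\|x\|$. Since $\bigcup_mE_m$ is dense, the limit map is onto.
\end{proof}

Call an $\ell_2$-algebra \textbf{locally finite} if it has an increasing sequence of finite-dimensional subalgebras $E_m$ with dense union such that, for each $m$,
\begin{itemize}
\item $E_m$ is an $\ell_2$-submodule and is spanned by idempotents;
\item some finite sum $p_1+\dots+p_N$ acts on $E_m$ as the identity.
\end{itemize}
Such an algebra is essential and spanned by idempotents.

\begin{proof}[Proof of Theorem \ref{Theorem-Construction}(2)]
Let $Y_0$ be the module $\C$ with the zero action of $\ell_2$. We construct locally finite $\ell_2$-algebras $Y_k$, $k\in\N$, such that
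\begin{equation}\label{Eq-Shift}
Y_k^*\text{ is essential}\quad\text{and}\quad Y_k^{**}/Y_k\cong Y_{k-1}\text{ as $\ell_2$-modules}.
\end{equation}

Let $Y_1=J(\C)$, with $E_m=\C$ for all $m$; this is the James algebra. It contains $\ell_2$, with bounded inclusion, and we let $\ell_2$ act by multiplication. The subalgebras of sequences supported in $[1,m]$ show that $Y_1$ is locally finite. By Lemma \ref{Lemma-JSum}, $Y_1^*$ is essential. The action on $Y_1^{**}=\widehat J(\C)$ is again multiplication, because the coordinates are weak* continuous. It takes values in $Y_1$, so $Y_1^{**}/Y_1\cong Y_0$.

Given $Y_k$, with subalgebras $E_m$ witnessing local finiteness, let $Y_{k+1}=J(Y_k)$ with the action $b\cdot(y_m)_m=(by_m)_m$. This is an $\ell_2$-algebra, and the subalgebras $E_1\oplus\dots\oplus E_m$ show that it is locally finite. On each $E_m^*$ some $p_1+\dots+p_N$ acts as the identity, so $Y_{k+1}^*$ is essential by Lemma \ref{Lemma-JSum}. The action on $Y_{k+1}^{**}=\widehat J(Y_k)$ is given by the same formula, so the limit map is a module map. This proves \eqref{Eq-Shift}.

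Since $Y_k$ is essential, \eqref{Eq-Shift} shows that $Y_k^{**}$ is essential if and only if $Y_{k-1}$ is. By \eqref{Eq-Dixmier} and further dualization,
\[
Y_k^{(m+2)}\cong Y_k^{(m)}\oplus Y_{k-1}^{(m)},\qquad m\geqslant1 .
\]
So for all $k\geqslant1$ and $m\geqslant0$, the module $Y_k^{(m+2)}$ is essential if and only if both $Y_k^{(m)}$ and $Y_{k-1}^{(m)}$ are. None of the modules $Y_0^{(m)}$ is essential, while $Y_k$ and $Y_k^*$ are essential for $k\geqslant1$. Induction on $k$, and for fixed $k$ on $m$, now shows that $Y_k^{(m)}$ is essential exactly when $m<2k$.
\end{proof}

\section{Main results}\label{Section-Main}

We begin with the answer to Problem \ref{Problem-Bidual}.

\begin{theorem}\label{Theorem-MainBidual}
There is a unital, commutative, semisimple, Arens regular Banach algebra $A$ such that $A^{**}$ is weakly amenable and $A$ is not.

Moreover, for every $k\in\N$ the Banach algebra $A^{(2k)}$ is commutative, semisimple and $n$-weakly amenable for all $n\in\N$.
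\end{theorem}

\begin{proof}
Let $L_0=[0,1]$, $L_{k+1}=L_k^{\#}$ and $A=A(L_0)$. By Theorem \ref{Theorem-Construction}(1)(c), $A^{(2k)}\cong A(L_k)$ for every $k$. These are algebras of functions, so they are commutative and semisimple. They are Arens regular by Proposition \ref{Prop-Bidual}. For $k\geqslant1$ they are spanned by idempotents by (d), and Lemma \ref{Lemma-Idempotents} shows that they are $n$-weakly amenable for all $n$.

By (a) and (b) there is a bounded operator $D:A\to A^*$ such that
\[
\langle Df,g\rangle=\int_0^1g\,df
\]
whenever $f$ and $g$ are continuous and of bounded variation. For such functions $f_1,f_2,g$, the product rule for Stieltjes integrals gives
\[
\langle D(f_1f_2),g\rangle=\int_0^1gf_2\,df_1+\int_0^1gf_1\,df_2=\langle D(f_1)\cdot f_2+f_1\cdot D(f_2),g\rangle .
\]
By density, $D$ is a derivation. For $f(t)=t$ we have $\langle Df,1\rangle=1$, so $D\neq0$. As $A$ is commutative, $D$ is not inner.
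\end{proof}

A derivation $D:A\to A^*$ is \textbf{cyclic} if $\langle Da,b\rangle=-\langle Db,a\rangle$ for all $a,b$, and $A$ is \textbf{cyclically amenable} if all cyclic derivations are inner. Weak amenability of the bidual does not imply even this weaker property.

\begin{corollary}
There is a commutative Banach algebra $I$ which is not cyclically amenable and such that $I^{**}$ is weakly amenable.
\end{corollary}

\begin{proof}
With $A$ and $D$ as above, let $I=\{f\in A:f(0)=f(1)=0\}$. Integration by parts shows that the derivation $f\mapsto(Df)|_I$ on $I$ is cyclic. It is nonzero: take $f(t)=t(1-t)$ and $g=ff'$.

The algebra $I^{**}$ is a closed subalgebra of finite codimension in $A^{**}=A(L_1)$. The functions with finite range form a dense subspace of $A(L_1)$, so those lying in $I^{**}$ are dense in $I^{**}$. If $h$ is such a function and $\lambda\neq0$, then $\chi_{\{h=\lambda\}}$ is a polynomial in $h$ without constant term, and so it belongs to $I^{**}$. Hence $I^{**}$ is spanned by idempotents, and Lemma \ref{Lemma-Idempotents} applies.
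\end{proof}

Next we answer Problem \ref{Problem-Hierarchy}.

\begin{theorem}\label{Theorem-MainHierarchy}
For every $n\in\N$ there is a Banach algebra which is $n$-weakly amenable but not $(n+2)$-weakly amenable. For even $n$ it can be chosen commutative.
\end{theorem}

\begin{proof}
Choose $k\in\N$ with $n\in\{2k-1,2k\}$. Then $n-1<2k\leqslant n+1$. By Theorem \ref{Theorem-Construction}(2), the modules $Y_k$ and $Y_k^{(n-1)}$ are essential and $Y_k^{(n+1)}$ is not. Apply Proposition \ref{Prop-Reduction} to $Y=Y_k$, taking $S$ for even $n$ and $T$ for odd $n$.
\end{proof}

\begin{remark}\label{Remark-Extension}
The usual route to positive results on Problem \ref{Problem-Bidual} is to extend a derivation from $A$ to $A^{**}$. In Theorem \ref{Theorem-MainBidual} one can see directly why this fails. The idempotent $p=\chi_{(1/2,1]}\in A^{**}$ is the weak* limit of a sequence of continuous nondecreasing functions $f_i$ with $f_i(0)=0$ and $f_i(1)=1$. Hence $\langle D^{**}p,1\rangle=\lim_i\int_0^1df_i=1$, whereas every derivation from $A^{**}$ into one of its iterated duals vanishes at $p$.

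For odd $n$ the module $A^*$ embeds into $A^{(n)}$, so $A$ is not $n$-weakly amenable. Thus $n$-weak amenability does not pass from $A^{**}$ to $A$ for any odd $n$. Such a passage is asserted for all $n\geqslant2$ in \cite{BV}. With the standard module structure on the duals of $A^{**}$, which is the one used here, our example contradicts the odd case of that assertion.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AG} A. D. Andrew and W. L. Green, \emph{On James' quasi-reflexive Banach space as a Banach algebra}, Canad. J. Math. 32 (1980), 1080--1101.

\bibitem{BCD} W. G. Bade, P. C. Curtis, Jr. and H. G. Dales, \emph{Amenability and weak amenability for Beurling and Lipschitz algebras}, Proc. London Math. Soc. 55 (1987), 359--377.

\bibitem{BV} S. Barootkoob and H. R. Ebrahimi Vishki, \emph{Lifting derivations and $n$-weak amenability of the second dual of a Banach algebra}, Bull. Aust. Math. Soc. 83 (2011), 122--129.

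\bibitem{Bellenot} S. F. Bellenot, \emph{The $J$-sum of Banach spaces}, J. Funct. Anal. 48 (1982), 95--106.

\bibitem{BP} J. Bergh and J. Peetre, \emph{On the spaces $V_p$ $(0<p\leqslant\infty)$}, Boll. Un. Mat. Ital. (4) 10 (1974), 632--648.

\bibitem{BKR} A. Blanco, S. Kaijser and T. J. Ransford, \emph{Real interpolation of Banach algebras and factorization of weakly compact homomorphisms}, J. Funct. Anal. 217 (2004), 126--141.

\bibitem{Dales} H. G. Dales, \emph{Banach algebras and automatic continuity}, Oxford University Press, 2000.

\bibitem{DGG} H. G. Dales, F. Ghahramani and N. Gr{\o}nb{\ae}k, \emph{Derivations into iterated duals of Banach algebras}, Studia Math. 128 (1998), 19--54.

\bibitem{DRV} H. G. Dales, A. Rodr\'iguez-Palacios and M. V. Velasco, \emph{The second transpose of a derivation}, J. London Math. Soc. 64 (2001), 707--721.

\bibitem{DFJP} W. J. Davis, T. Figiel, W. B. Johnson and A. Pe{\l}czy\'nski, \emph{Factoring weakly compact operators}, J. Funct. Anal. 17 (1974), 311--327.

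\bibitem{EF} M. Eshaghi Gordji and M. Filali, \emph{Weak amenability of the second dual of a Banach algebra}, Studia Math. 182 (2007), 205--213.

\bibitem{GL} F. Ghahramani and J. Laali, \emph{Amenability and topological centres of the second duals of Banach algebras}, Bull. Austral. Math. Soc. 65 (2002), 191--197.

\bibitem{GLW} F. Ghahramani, R. J. Loy and G. A. Willis, \emph{Amenability and weak amenability of second conjugate Banach algebras}, Proc. Amer. Math. Soc. 124 (1996), 1489--1497.

\bibitem{Gourdeau} F. Gourdeau, \emph{Amenability and the second dual of a Banach algebra}, Studia Math. 125 (1997), 75--81.

\bibitem{James} R. C. James, \emph{Separable conjugate spaces}, Pacific J. Math. 10 (1960), 563--571.

\bibitem{Lindenstrauss} J. Lindenstrauss, \emph{On James's paper ``Separable conjugate spaces''}, Israel J. Math. 9 (1971), 279--284.

\bibitem{PSW} A. Pelczar-Barwacz, Z. Silber and T. Wawrzycki, \emph{Banach spaces with arbitrary finite Baire order}, arXiv preprint, September 2025.

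\bibitem{PX} G. Pisier and Q. Xu, \emph{Random series in the real interpolation spaces between the spaces $v_p$}, in: Geometrical aspects of functional analysis (1985/86), Lecture Notes in Math. 1267, Springer, 1987, 185--209.

\bibitem{SW} I. M. Singer and J. Wermer, \emph{Derivations on commutative normed algebras}, Math. Ann. 129 (1955), 260--264.

\bibitem{Young} L. C. Young, \emph{An inequality of the H\"older type, connected with Stieltjes integration}, Acta Math. 67 (1936), 251--282.

\bibitem{Zhang} Y. Zhang, \emph{Weak amenability of module extensions of Banach algebras}, Trans. Amer. Math. Soc. 354 (2002), 4131--4151.

\end{thebibliography}

\end{document}
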